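\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\RR^d}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\hh}{\mathfrak{h}^1}
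\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\title[Riesz transforms under Gaussian upper bounds]{Riesz transform characterizations of Hardy spaces\\ under Gaussian upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator on $L^2(X)$, $X\subseteq\Rd$, whose Riesz transforms $(\partial_{x_j}+V_j)L^{-1/2}$ are bounded on $L^2(X)$. Kania-Strojec and Preisner proved that these transforms characterize the Hardy space $H^1_L(X)$ under seven conditions on the heat kernel. We show that five of the conditions, and the covering of $X$ to which they refer, can be deleted. What remains is the Gaussian upper bound and an integrability condition on the $V_j$, which is void for $\nabla L^{-1/2}$. The characterization extends to exponents $p$ slightly below $1$.
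\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
By the work of Stein and Weiss \cite{SW} and of Fefferman and Stein \cite{FS}, every $f\in L^1(\Rd)$ satisfies
\begin{equation}\label{FS}
\Big\|\sup_{t>0}|e^{t\Delta}f|\Big\|_{1}\simeq \|f\|_1+\|\nabla(-\Delta)^{-1/2}f\|_1 .
\end{equation}
Replace $-\Delta$ by a self-adjoint operator $L$ whose heat kernel has a Gaussian upper bound. The resulting Hardy space $H^1_L$ has atomic, square function and maximal descriptions without further hypotheses, see \cite{HLMMY,SY}. Analogues of \eqref{FS} have required much more. They were obtained for several classes of Schr\"odinger operators in \cite{DZ1,DP1,DZ2}, and for Bessel and Laguerre operators in \cite{BDT,BDG}. For divergence form operators, Hofmann and Mayboroda \cite{HM} asked whether $L^1$ bounds on $\nabla L^{-1/2}f$ imply $f\in H^1_L$. The characterization in \cite{HMM} measures $\nabla L^{-1/2}f$ in $H^1(\Rd)$ instead.

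The closest general result is due to Kania-Strojec and Preisner \cite[Thm.~A]{KP}. It concerns the transforms $(\partial_{x_j}+V_j(x_j))L^{-1/2}$ on a product of intervals, and it assumes seven conditions $(A_0)$--$(A_6)$. Five of them, $(A_1)$--$(A_5)$, refer to a covering by cuboids. They say that the heat kernel and its gradient are close to the Euclidean ones below the scale of the covering, and decay faster above it. A recent theorem for Dunkl--Schr\"odinger operators \cite{H} also rests on a covering.

We prove that the covering and $(A_1)$--$(A_5)$ are superfluous. Thus $L$ need not be a perturbation of the Laplacian, its kernel need not be continuous, and $H^1_L$ need not be of local type.

\subsection{Assumptions}\label{ssec:ass}
Let $Y=(a_1,b_1)\times\dots\times(a_d,b_d)$, where $-\infty\le a_j<b_j\le\infty$, and let $X\subseteq Y$ be open. In \cite{KP} one has $X=Y$. Functions on $X$ are extended by zero. Let $L$ be a non-negative self-adjoint operator on $L^2(X)$, and let $V=(V_1,\dots,V_d):X\to\Rd$ be measurable. Each $V_j$ may depend on all variables. Keeping the labels of \cite{KP}, we assume that $T_t=e^{-tL}$ has a kernel such that
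\begin{gather}
0\le T_t(x,y)\le Ct^{-d/2}\exp\big(-|x-y|^2/(ct)\big),\tag{$A_0$}\label{a0}\\
\operatorname*{ess\,sup}_{y\in X}\int_X\int_0^\infty |V(x)|\,T_t(x,y)\,\frac{dt}{\sqrt t}\,dx\le C.\tag{$A_6$}\label{a6}
\end{gather}
Put $T^*f=\sup_{t>0}|T_tf|$. The space $H^1_L(X)$ consists of all $f\in L^1(X)$ for which the norm $\|T^*f\|_1$ is finite.

Let $\FF=\{\phi\in\Dom L^{1/2}:L^{1/2}\phi\in L^1\}$. Since $L$ is injective by \eqref{a0}, condition \eqref{a6} gives
\begin{equation}\label{V1}
\|V\phi\|_1\le C\|L^{1/2}\phi\|_1,\qquad\phi\in\FF.
\end{equation}
Hence $D\phi=\nabla\phi+V\phi$ is a distribution on $Y$. As in \cite{KP}, the Riesz transform $R=(R_1,\dots,R_d)=DL^{-1/2}$ is assumed to be bounded on $L^2$:
\begin{equation}
\|D\phi\|_{L^2(Y)}\le C\|L^{1/2}\phi\|_2,\qquad\phi\in\FF.\tag{$R$}\label{R}
\end{equation}
Then $R$ extends to $L^2(X)$. It is of weak type $(1,1)$, see Section \ref{ssec:CZ}, and so $Rf$ is a well defined function for $f\in L^1(X)$.

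In the setting of \cite{KP} this is the principal value operator used there. Indeed, under $(A_3)$--$(A_6)$ the kernel of that operator differs locally from a classical local Riesz kernel by an integral which converges absolutely in $(x,t)$, uniformly in $y$. So the operator is continuous from $L^1$ to local convergence in measure, and on $L^1\cap L^2$ it is the limit of $\int_\e^{1/\e}DT_t\,dt/\sqrt{\pi t}$.

\subsection{Results}

\begin{theorem}\label{thmA}
Assume \eqref{a0}, \eqref{a6} and \eqref{R}. Then $f\in H^1_L(X)$ if and only if $f,R_1f,\dots,R_df\in L^1(X)$. More precisely, there are $p_0<1$ and $C$, depending only on $d$ and the constants in the three assumptions, such that
\[
C^{-1}\|T^*f\|_p\le\|f\|_p+\|Rf\|_p\le C\|T^*f\|_p,\qquad f\in L^1(X),\quad p_0\le p\le1.
\]
\end{theorem}

The substance of the theorem is the first inequality. For $V=0$ it shows that, under \eqref{a0} alone, $\nabla L^{-1/2}$ characterizes $H^1_L(X)$ as soon as it is bounded on $L^2$. Condition \eqref{a6} cannot be removed from Theorem \ref{thmA}, even for $L=-\Delta$ and a smooth bounded $V$, see Section \ref{ssec:sharp}. We do not know whether it is needed when each $V_j$ is a locally integrable function of $x_j$ alone, and we do not determine the best $p_0$.

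The remaining assumptions are stable under two basic operations. Part (i) below extends \cite[Thm.~B]{KP}.

\begin{theorem}\label{thmB}
The conclusion of Theorem \ref{thmA} holds in the following cases.
\begin{enumerate}
\item[(i)] For $L_1+\dots+L_N$ on $X_1\times\dots\times X_N$, if each $L_i$, with its own field $V^{[i]}$, satisfies \eqref{a0}, \eqref{a6} and \eqref{R}. Here $V=(V^{[1]},\dots,V^{[N]})$.
\item[(ii)] For the form sum $L+W$ and the transform $D(L+W)^{-1/2}$, if $L$ satisfies \eqref{a0}, \eqref{a6} and \eqref{R} with $V\in L^1_{loc}(Y)$, and $0\le W\in L^1_{loc}(X)$.
\end{enumerate}
\end{theorem}

{\bf Bessel and Laguerre operators.} The case $W=0$, $p=1$ of the next result is \cite[Thms.~C and D]{KP}. The inverse square terms are negative when $\beta_j<1$.

\begin{theorem}\label{thmC}
Let $X=(0,\infty)^d$, $\beta_1,\dots,\beta_d>0$, $\iota\in\{0,1\}$ and $0\le W\in L^1_{loc}(X)$. Let $L$ be the form sum of $W$ and the operator $-\Delta+\iota|x|^2+\sum_j(\beta_j^2-\beta_j)x_j^{-2}$, realized as in \cite{KP}. Then the conclusion of Theorem \ref{thmA} holds with $R_j=(\partial_{x_j}+\iota x_j-\beta_j/x_j)L^{-1/2}$.
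\end{theorem}

{\bf Organization of the paper.} Section \ref{sec2} contains preliminaries. In Section \ref{sec3} we show that any gain over a trivial logarithmic bound implies Theorem \ref{thmA}. In Section \ref{sec4} we obtain such a gain for divergence form operators. In Section \ref{sec5} we transfer it to $L$ and prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec6} contains examples.

Several ideas are borrowed. The decomposition in Section \ref{ssec:CZ} is Calder\'on's \cite{Ca}, as adapted to operators in \cite{SY}. The logarithmic cutoff in Section \ref{sec3} is that of Jones and Journ\'e \cite{JJ}. Section \ref{sec4} uses the subadditive energies of homogenization theory \cite{AKM}, the absence of rank one Hessians which underlies \cite{SW}, and an alternative similar to that between convex and flat atoms in \cite{ASW}. The transfer in Section \ref{sec5} is a local version of the multiplication by a harmonic function in \cite{DZ2}.

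Constants in $\lesssim$ and $\simeq$ depend only on $d$ and the constants in the assumptions, unless we say otherwise. The assumptions are invariant under translations and dilations. As $T_t$ and $R$ preserve real functions, we take all functions to be real. We write $M$ for the uncentered Hardy--Littlewood operator, $M_qw=M(|w|^q)^{1/q}$, and $\avg_E$ for the mean over $E$.

\section{Preliminaries}\label{sec2}

\subsection{Functional calculus}
For an even function $m$ write $m_t=m(t\sqrt L)$. If $m$ is bounded and decays rapidly, then factoring out powers of $(1+t^2L)^{-1}$ gives
\begin{equation}\label{ultra}
\|m_t\|_{L^1\to L^2}\lesssim t^{-d/2},\qquad\|m_t\|_{L^1\to L^\infty}\lesssim t^{-d}.
\end{equation}
An operator has \emph{propagation} $t$ if it enlarges supports by at most $t$. By \eqref{a0}, $\cos(t\sqrt L)$ has propagation $C|t|$, see \cite{Si}. Fix an even Schwartz function $\Phi\ge0$ with $\int_0^\infty\Phi=1$ and put
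\[
\psi(s)=c_0s^2\Phi(s),\qquad\Theta(s)=\int_{|s|}^\infty\psi(\sigma)^2\frac{d\sigma}\sigma,\qquad\eta(s)=\int_{|s|}^\infty\Phi(\sigma)\,d\sigma,
\]
where $c_0$ is chosen so that $\Theta(0)=1$. We take $\supp\widehat\Phi$ so close to the origin that $\Phi_t$, $\psi_t$, $\psi_t^2$ and $\Theta_t$ have propagation $t$. These operators are uniformly bounded on every $L^p$, and $\Theta_t\to I$ strongly on $L^1$ and $L^2$ as $t\to0$. We write $\psi_{y,t}=\psi_t(\cdot,y)$ for the kernel of $\psi_t$.

The formula $L^{1/2}\phi=c\int_0^\infty(\phi-T_t\phi)t^{-3/2}dt$ shows that $\|L^{1/2}\phi\|_1\lesssim\|\phi\|_1+\|L\phi\|_1$, and that
\begin{equation}\label{tail}
|L^{1/2}\phi(x)|\lesssim\int|\phi(y)|\,|x-y|^{-d-1}dy,\qquad x\notin\supp\phi.
\end{equation}
In particular, every $\phi\in\Dom L^{1/2}$ with bounded support belongs to $\FF$. We extend $D$ to $\Dom L^{1/2}$ as $RL^{1/2}$. For $\phi\in\Dom L$ and $m(s)=\psi(s)^2/s^2$ we have
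\begin{equation}\label{taylor}
\phi=\Theta_r\phi+\int_0^r m_tL\phi\;t\,dt.
\end{equation}
The operators $D\Theta_t$ and $Dm_t$ have propagation $t$ and norm $\lesssim1/t$ on $L^2$. Therefore
\begin{equation}\label{cacc}
\|D\phi\|_{L^2(B(x,r))}\lesssim r^{-1}\|\phi\|_{L^2(B(x,2r))}+r\|L\phi\|_{L^2(B(x,2r))}.
\end{equation}
Finally let $G_r=\int_0^r\Phi_t\,dt$, so that $L^{1/2}G_r=I-\eta_r$. The local Riesz transform $DG_r=R-R\eta_r$ has propagation $r$ and is bounded on $L^2$, uniformly in $r$.

\subsection{Maximal functions}
For an open ball $B\subset\Rd$ of radius $r$, let $\TT(B)$ be the set of $u\in\Dom L$ with $|u|+r^2|Lu|\le\one_B$. For $x\in\Rd$ define
\[
\MM f(x)=\sup_{B\ni x}\ \sup_{u\in\TT(B)}\frac1{|B|}\Big|\int fu\Big|,\qquad
\cR f(x)=\sup_{r>0}\avg_{B(x,5r)}|R\eta_rf|.
\]
The function $\MM f$ is lower semicontinuous and $\MM f\le Mf$. Also $\cR f\lesssim M(Rf)+M_2f$, so $\cR$ is of weak type $(2,2)$.

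For every even Schwartz function $m$ and every $a\ge1$,
\begin{equation}\label{nt}
\|m_tf\|_{L^\infty(B(x,at))}\le C_{m,a}\,\MM f(x).
\end{equation}
Indeed, suppose that $m_t$ has propagation $t$, and let $w\in L^2$ be supported in $B(x,at)$ with $\|w\|_1\le1$. By \eqref{ultra}, a fixed multiple of $t^dm_tw$ lies in $\TT(B(x,(a+1)t))$, and \eqref{nt} follows by duality. In general, a dyadic partition of $\widehat m$ splits $m_t$ into pieces with propagation $2^jt$ and rapidly decreasing bounds. In particular $|f|\le T^*f\lesssim\MM f$ almost everywhere.

\subsection{A Calder\'on--Zygmund decomposition}\label{ssec:CZ}
Fix $\alpha=1/(d+2)$ and $q=1-\alpha$. For a function $w$ and a sequence $\sa$ on $\mathbb Z$ put
\[
\sd_k(w)=2^k|\{|w|>2^k\}|,\qquad(\sK\sa)_k=\sum_j2^{-\alpha|j-k|}\sa_j.
\]
Then $\|w\|_p^p\simeq\sum_k2^{k(p-1)}\sd_k(w)$ for $q\le p\le1$. The weak type inequality for $M$ gives $\sd(M_qw)\lesssim\sK\sd(w)$. We shall use the following absorption principle for non-negative sequences, proved by iteration. If $\sbb$ is bounded, then
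\begin{equation}\label{absorb}
\sbb\le\sa+\mathsf h*\sbb,\quad\sum_n2^{(1-p)|n|}\mathsf h_n\le\tfrac12
\quad\Longrightarrow\quad\sum_k2^{k(p-1)}\sbb_k\le2\sum_k2^{k(p-1)}\sa_k.
\end{equation}

For $f\in L^1(X)$ let $\Omega_n=\{\MM f>2^n\}$ and $\sbb=\sd(\MM f)$. Note that $\sbb_n\lesssim\|f\|_1$.

\begin{Lem}\label{CZ}
There are functions $h_n$, $n\in\mathbb Z$, such that $h_n=f$ outside $\Omega_n$, $|h_n|\lesssim\min(2^n,\MM f)$, and $f_n=h_{n+1}-h_n$ satisfies
\[
\|Sf_n\|_q^q\lesssim2^{nq}|\Omega_n|,\qquad S\in\{\MM,R,\cR\}.
\]
\end{Lem}

\begin{proof}
Let $\delta_n(y)=\operatorname{dist}(y,\Omega_n^c)$ and
\[
h_n^\e(x)=\iint_{t>\e,\ 4t\ge\delta_n(y)}\psi_{y,t}(x)\,\psi_tf(y)\,\frac{dy\,dt}t.
\]
Only $t\ge\tau=\max(\e,\delta_n(x)/5)$ contribute. Let $\tau'\in[2\tau,4\tau)$ be a power of two. For $t\ge\tau'$ the restriction on $y$ is void, and this part of the integral is $\Theta_{\tau'}f(x)$. By \eqref{nt}, both this part and the part $\tau\le t<\tau'$ are $O(2^n)$. For $x\in\Omega_n$, $h_n^\e(x)$ is independent of small $\e$, and outside $\Omega_n$ we have $h_n^\e=\Theta_\e f$. So $h_n^\e$ converges in measure to a function $h_n$ with the first two properties.

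The function $f_n$ is supported in $\Omega_n$ and is $O(2^n)$. It is the $L^2$ limit of the same integrals over $\delta_{n+1}(y)\le4t<\delta_n(y)$, where $|\psi_tf(y)|\lesssim2^n$. Weak type $(2,2)$ gives $\int_{\Omega_n}|Sf_n|^q\lesssim2^{nq}|\Omega_n|$. To treat the complement we claim that
\begin{equation}\label{mol}
\|S\psi_{y,t}\|_{L^2(\{|x-y|\ge\rho\})}\lesssim t^2\rho^{-2-d/2},\qquad\rho\ge4t.
\end{equation}
It is enough to consider $\rho\le|x-y|\le2\rho$. If $u\in\TT(B)$, where $B\ni x$ has radius $r$, then $|\psi_tu(y)|\lesssim t^2/r^2$, and $\psi_tu(y)=0$ unless $r\gtrsim\rho$. This settles $S=\MM$. Next, $\|R\eta_r\psi_{y,t}\|_2\lesssim t^2r^{-2-d/2}$ for all $r$, by \eqref{ultra}. For $r\le\rho/10$ we have $R\eta_r\psi_{y,t}=R\psi_{y,t}$ outside $B(y,\rho/2)$. This settles $S=R$. It also gives $\cR\psi_{y,t}(x)\lesssim M(R\eta_{\rho/10}\psi_{y,t})(x)+t^2\rho^{-d-2}$, which completes the proof of \eqref{mol}.

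Let $Q$ be a Whitney cube of $\Omega_n$ with side $\ell$. By \eqref{mol}, the part of the integral with $y\in Q$ contributes to $|Sf_n|$ a function whose $L^2$ norm on $\{x\notin\Omega_n:\operatorname{dist}(x,Q)\simeq2^i\ell\}$ is $\lesssim2^n\ell^{d+2}(2^i\ell)^{-2-d/2}$. The integral of its $q$th power over $\Omega_n^c$ is therefore
\[
\lesssim2^{nq}|Q|\sum_{i\ge0}2^{i(d-q(d+2))}\lesssim2^{nq}|Q|.
\]
Summing over $Q$ ends the proof.
\end{proof}

Since $\sbb_n\to0$ as $n\to\infty$, we have $h_n\to f$ in $L^1$, and also in $L^2$ if $f\in L^2$. The lemma gives
\begin{equation}\label{CZ2}
2^{-n}\|h_n\|_2^2+2^{n\alpha}\sum_{j\ge n}\|Sf_j\|_q^q\lesssim(\sK\sbb)_n,\qquad S\in\{\MM,R,\cR\}.
\end{equation}
Hence $\sd(Rf)\lesssim\sK\sbb\lesssim\|f\|_1$ for $f\in L^1\cap L^2$, so $R$ is of weak type $(1,1)$. It follows that $R(f-h_n)=\sum_{j\ge n}Rf_j$ and $\sd(Rf)\lesssim\sK\sbb$ for all $f\in L^1$.

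\begin{Lem}\label{easy}
For $f\in L^1(X)$ and $1-\alpha/2\le p\le1$ we have $\|f\|_p+\|Rf\|_p\lesssim\|\MM f\|_p\simeq\|T^*f\|_p$.
\end{Lem}

\begin{proof}
Only $\|\MM f\|_p\lesssim\|T^*f\|_p$ remains to be shown. If $u\in\TT(B)$ and $B\ni x$ has radius $r$, then
\[
\int fu=\int uT_{r^2}f+\int_0^{r^2}\!\!\int Lu\cdot T_sf\;ds.
\]
By \eqref{nt}, $|T_sf|\lesssim(r^2/s)^{d/(2q)}M_q\MM f(x)$ on $B$ for $s\le r^2$. Since $d\alpha/(2q)<1$, we obtain $\MM f\lesssim(M_qT^*f)^q(M_q\MM f)^\alpha$. Young's inequality then gives $\sbb\le C2^{-qn}\sK\sbb+C_n\sK\sd(T^*f)$ for every $n\ge1$. Take $n$ large and apply \eqref{absorb}.
\end{proof}

\subsection{The principal part of $L$}

\begin{Lem}\label{principal}
There is a measurable real symmetric matrix $A(x)$ on $\Rd$ with $A\xi\cdot\xi\simeq|\xi|^2$ and the following properties. If $u\in\TT(B)$ and $\varphi\in C_c^\infty(\Rd)$, then $\varphi u\in\FF$ and
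\begin{equation}\label{IMS}
\|L^{1/2}(\varphi u)\|_2^2=\int\varphi^2uLu+\int u^2A\nabla\varphi\cdot\nabla\varphi.
\end{equation}
If moreover $\phi\in\Dom L\cap\FF\cap L^\infty$, then
\begin{equation}\label{wronsk}
\int_Y\varphi\,(uL\phi-\phi Lu)=\int_YA(uD\phi-\phi Du)\cdot\nabla\varphi.
\end{equation}
\end{Lem}

\begin{proof}
The matrices $(2t)^{-1}\int T_t(x,y)(x-y)\otimes(x-y)\,dy$ are uniformly bounded by \eqref{a0}. Let $A$ be their weak$^*$ limit in $L^\infty(X)$ along a sequence $t\to0$, and let $A=I$ outside $X$. With $L_t=(I-T_t)/t$, symmetry of the kernel gives
\[
\langle L_t(\varphi u),\varphi u\rangle-\langle L_tu,\varphi^2u\rangle=\frac1{2t}\iint T_t(x,y)u(x)u(y)(\varphi(x)-\varphi(y))^2\,dx\,dy.
\]
At the cost of an error $o(1)$ we may replace $u(y)$ by $u(x)$, and $\varphi(x)-\varphi(y)$ by $\nabla\varphi(x)\cdot(x-y)$. By the spectral theorem, $\varphi u\in\Dom L^{1/2}$ and \eqref{IMS} holds.

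Apply \eqref{R} and \eqref{IMS} with $\varphi$ replaced by $\varphi\cos(n\xi\cdot x)$ and by $\varphi\sin(n\xi\cdot x)$. Adding, dividing by $n^2$ and letting $n\to\infty$, we get $\int\varphi^2u^2|\xi|^2\lesssim\int\varphi^2u^2A\xi\cdot\xi$. The classes $\TT(B)$ span a dense subspace of $L^2(X)$, so $A$ is elliptic.

Similarly, $\langle L_t\phi,\varphi u\rangle-\langle L_tu,\varphi\phi\rangle$ equals
\[
\frac1{2t}\iint T_t(x,y)(\varphi(x)-\varphi(y))\big[u(x)(\phi(x)-\phi(y))-\phi(x)(u(x)-u(y))\big]dx\,dy.
\]
By \eqref{V1} and \eqref{R}, $\nabla u,\nabla\phi\in L^1(Y)+L^2(Y)$. So reflections extend $u$ and $\phi$ from $Y$ to bounded functions in $W^{1,1}_{loc}(\Rd)$. For such a function, $\phi(\cdot+z)-\phi-z\cdot\nabla\phi=o(|z|)$ in $L^1_{loc}$. Thus the double integral tends to $\int_YA(u\nabla\phi-\phi\nabla u)\cdot\nabla\varphi$, which is the right side of \eqref{wronsk}.
\end{proof}

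By \eqref{a6} and Schur's test with the weight $|V|^{1/2}$, the operator $|V|^{1/2}L^{-1/2}|V|^{1/2}$ is bounded on $L^2$. Equivalently,
\begin{equation}\label{V2}
\int|V|\phi^2\lesssim\|L^{1/4}\phi\|_2^2,\qquad\phi\in\Dom L^{1/4}.
\end{equation}
Let $B$ be a unit ball and $u\in\TT(B)$. Multiplication by $u$ is bounded on $L^2$ and, by \eqref{IMS}, from $W^{1,2}(\Rd)$ to $\Dom L^{1/2}$. Interpolation and \eqref{V2} yield
\begin{equation}\label{trace}
\int|V|u^2\varphi^2\lesssim\|\varphi\|^2_{W^{1/2,2}(\Rd)}.
\end{equation}

\section{Reduction to a local estimate}\label{sec3}

Let $\hh$ be Goldberg's local Hardy space on $\Rd$, see \cite{Go}. It contains $H^1(\Rd)$ and the compactly supported functions of $L^r$, $r>1$. Bounded H\"older functions are multipliers of $\hh$, and $|\int w\zeta|\lesssim\|w\|_{\hh}(\|\zeta\|_{BMO}+\|\zeta\|_1)$ for bounded $\zeta$.

Suppose that all sides of $Y$ have length at least $10$, and that $B$ is a unit ball meeting $Y$. Let $Y_B$ be the intersection of those half-spaces defining $Y$ whose boundaries meet $4B$. There is at most one in each direction, and $Y_B\cap4B=Y\cap4B$. For $w$ supported in $3B$ we denote by $w^\sim$ the even extension of $w$ from $Y_B$ to $\Rd$.

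We say that $L$ has \emph{property} (S) if for all $\e>0$ and $\rho\ge1$ there is $C_{\e,\rho}$ such that the following holds, for $L$ and for all its dilates. Let $Y$ and $B$ be as above, $u\in\TT(B)$ and $\Lambda\ge2$. Let $g\in\FF$ be supported in $\rho B$, and let $h=L^{1/2}g$. Then
\begin{equation}\tag{S}\label{S}
\|g\|_1+\|h\|_1+\|Dg\|_1\le1,\quad\|h\|_\infty\le\Lambda
\quad\Longrightarrow\quad\|(uh)^\sim\|_{\hh}\le\e\log\Lambda+C_{\e,\rho}.
\end{equation}

\begin{Prop}\label{reduction}
If $L$ has property {\rm(S)}, then the conclusion of Theorem \ref{thmA} holds for $L$, with $p_0$ and $C$ depending also on the constants $C_{\e,\rho}$.
\end{Prop}

We first show that a function which is concentrated on a small set, and whose Riesz transform is under control, has small averages.

\begin{Lem}\label{conc}
Assume {\rm(S)}. For every large $N$, the following holds for all sufficiently large $\Lambda$. If $h\in L^1(X)$, $\|h\|_\infty\le\Lambda^2$, and
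\[
M(|h|+|Rh|)(x)+\cR h(x)\le N,\qquad M\one_{\{|h|>1/N\}}(x)\le\Lambda^{-1/2},
\]
then $\MM h(x)\le1/2$.
\end{Lem}

\begin{proof}
Let $u\in\TT(B)$ and $x\in B$. After a dilation, $B$ is a unit ball. Let $0<\tau<1/2$. By \eqref{taylor}, $|u-\Theta_ru|\lesssim r^2\one_{2B}$ for $r<1$. If some side of $Y$ is shorter than $20\tau$, then $|\Theta_{\sqrt\tau}u|\lesssim\sqrt\tau$ by \eqref{ultra}, and so $|\int uh|\lesssim N\sqrt\tau$. Otherwise, as in the proof of \eqref{nt},
\begin{equation}\label{small}
\Big|\int uh\Big|\lesssim N\tau^2+\|\Theta_\tau h\|_{L^\infty(B)}\lesssim N\tau^2+\sup\frac1{|B'|}\Big|\int u'h\Big|,
\end{equation}
where $B'\subset2B$ runs over balls of radius $2\tau$, and $u'\in\TT(B')$.

Take a Lipschitz cutoff $\theta$ with $\one_{B(x,3)}\le\theta\le\one_{B(x,4)}$. Put $g=G_1(\theta h)$ and $h'=L^{1/2}g=\theta h-\eta_1(\theta h)$. Then $g$ is supported in $B(x,5)$ and $\|g\|_1\lesssim N$. By \eqref{ultra} we have $|h'-\theta h|\lesssim N$, and with \eqref{tail} this gives $\|h'\|_1\lesssim N$.

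The kernel of $D\Phi_t$ is supported in $|z-y|\le t$, and its $L^1(dz)$ norm is $\lesssim1/t$ by \eqref{ultra}. Hence the commutator $[DG_1,\theta]$ is bounded on $L^1$. It only sees the values of $h$ in $B(x,5)$. Since
\[
Dg=\theta(Rh-R\eta_1h)+[DG_1,\theta]h,
\]
we get $\|Dg\|_1\lesssim N$.

Now dilate $B'$ to a unit ball and apply (S) to a multiple of $g$. For fixed $N$ and $\tau$, the function $w=(u'h)^\sim$ satisfies $\|w\|_{\hh}=o(\log\Lambda)$ as $\Lambda\to\infty$, uniformly in $h$ and $u'$. The set $E=\{|w|>1/N\}$ has measure at most $C_\tau\Lambda^{-1/2}$. Put
\[
\zeta=\Big(1+\frac{4\log M\one_E}{\log\Lambda}\Big)_+.
\]
Then $\one_E\le\zeta\le1$ and $\|\zeta\|_1\le C_\tau\Lambda^{-1/4}$. By the Coifman--Rochberg theorem \cite{CR}, $\|\zeta\|_{BMO}\lesssim1/\log\Lambda$. Thus $|\int w|\le C/N+|\int w\zeta|\le C/N+o(1)$.

With \eqref{small} we conclude that in both cases $|\int uh|\le C/N+CN\sqrt\tau+o(1)$. Choose $N$, then $\tau$, then $\Lambda$.
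\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $f\in L^1(X)$, $F=|f|+|Rf|$, $\sa=\sd(F)$ and $\sbb=\sd(\MM f)$. Take $n\ge3$ and $K\ge n/\alpha$ such that Lemma \ref{conc} applies with $N=2^n$ and $\Lambda=2^K$. Fix $k$, and put $h=h_{k+K}$ and $H=|h|+|Rh|$. For large $K$ we have $2^{-k}|h|\le\Lambda^2$. By the lemma, $\Omega_k$ is covered by the four sets
\begin{align*}
E_1&=\{\MM(f-h)>2^{k-1}\},&E_2&=\{M\one_{\{|h|>2^{k-n}\}}>2^{-K/2}\},\\
E_3&=\{\cR h>2^{k+n-1}\},&E_4&=\{MH>2^{k+n-1}\}.
\end{align*}
The implicit constants below do not depend on $n$ and $K$. We use \eqref{CZ2}, the equality $h=f$ outside $\Omega_{k+K}$, and $h=h_{k+n}+\sum_{k+n\le j<k+K}f_j$. They give
\begin{gather*}
2^k|E_1|\lesssim2^{-\alpha K}(\sK\sbb)_{k+K},\qquad2^k|E_3|\lesssim2^{-n}(\sK\sbb)_{k+n},\\
2^k|E_2|\lesssim2^{n+K/2}\sa_{k-n}+2^{-K/2}\sbb_{k+K}.
\end{gather*}
Let $\lambda=2^{k+K}$ and $F'=|f-h|+|R(f-h)|$, so that $H\le F+F'$. Then
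\begin{align*}
2^{k+n}|E_4|\lesssim\int_{H>2^{k+1}}H&\le\lambda^{-1}\|H\|_2^2+2\int_{F>2^k}\min(F,\lambda)+2\lambda^{\alpha}\|F'\|_q^q\\
&\lesssim(\sK\sbb)_{k+K}+\sum_{j=k}^{k+K}\sa_j,
\end{align*}
again by \eqref{CZ2}. Altogether,
\[
\sbb_k\le C_{n,K}\sum_{|j-k|\le K}\sa_j+C2^{-n}\big[(\sK\sbb)_{k+n}+(\sK\sbb)_{k+K}\big].
\]
For large $n$, the last term is the convolution of $\sbb$ with an exponentially decreasing sequence of sum at most $1/4$. So \eqref{absorb} applies for all $p\le1$ close to $1$, and $\|\MM f\|_p\le C\|F\|_p$. Lemma \ref{easy} finishes the proof.
\end{proof}

\section{Divergence form operators}\label{sec4}

In this section $L_0=-\dv A\nabla$ on $\Rd$, where $A$ is measurable, real, symmetric and uniformly elliptic, and $R^0=\nabla L_0^{-1/2}$. Constants depend on $d$ and the ellipticity. We use the De Giorgi--Nash--Moser estimates, with H\"older exponent $\alpha_0<1$, and Aronson's two-sided Gaussian bounds. In particular $L_0$ satisfies our assumptions with $V=0$ and $X=Y=\Rd$. By subordination, the kernel of $P_t=e^{-t\sqrt{L_0}}$ satisfies
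\[
t|\partial_tP_t(x,y)|\lesssim P_t(x,y)\simeq k_t(x-y),\qquad k_t(z):=t(t+|z|)^{-d-1}.
\]
By \cite{AR} and \cite{DP2}, respectively, for $h\in L^1(\Rd)$,
\begin{equation}\label{known}
\Big\|\sup_{|y-x|<t}|P_th(y)|\Big\|_{L^1(dx)}\simeq\|h\|_{H^1(\Rd)}\simeq\Big\|\sup_{t>0}|e^{-tL_0}h|\Big\|_1.
\end{equation}

\begin{Prop}\label{core}
The operator $L_0$ has property {\rm(S)}. Consequently, $\|f\|_{H^1(\Rd)}\lesssim\|f\|_1+\|R^0f\|_1$ for $f\in L^1(\Rd)$.
\end{Prop}

\subsection{Approximation by constant coefficients}

\begin{Lem}\label{homog}
There are symmetric uniformly elliptic matrices $\bar a(x,t)$ and a function $0\le\beta(x,t)\lesssim1$ such that $\beta^2\,dx\,dt/t$ is a Carleson measure of norm $\lesssim1$, and
\[
\Big|\avg_{B}\varphi\big(\tfrac{\cdot-x}t\big)(A-\bar a(x,t))\nabla w\Big|\lesssim\beta(x,t)\|\varphi\|_{C^2}\Big(\avg_B\big(|\nabla w|^2+t^2|L_0w|^2\big)\Big)^{1/2}
\]
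whenever $B=B(x,t)$, $\varphi\in C_c^\infty(B(0,1))$, $w\in W^{1,2}(B)$ and $L_0w\in L^2(B)$.
\end{Lem}

\begin{proof}
For a cube $Q$ let $\chi^Q_j\in W^{1,2}_0(Q)$ solve $L_0(x_j+\chi_j^Q)=0$. Put $\mathbf q_j=A(e_j+\nabla\chi_j^Q)$ and
\[
\bar a(Q)_{ij}=\avg_Q\,(e_i+\nabla\chi_i^Q)\cdot\mathbf q_j=\avg_Qe_i\cdot\mathbf q_j.
\]
This matrix is symmetric and has the same ellipticity bounds as $A$. Let $\chi^{(n)}$ and $\bar a^{(n)}$ be equal to $\chi^{Q'}$ and $\bar a(Q')$ on each dyadic descendant $Q'$ of $Q$ of generation $n$. Define
\[
\sigma_n(Q)^2=\avg_Q\big(|\nabla\chi^{(n+1)}-\nabla\chi^{(n)}|^2+|\bar a^{(n+1)}-\bar a^{(n)}|^2\big),\qquad\beta(Q)^2=\sum_{n\ge0}2^{-n}\sigma_n(Q)^2.
\]
By the equation for $\chi^Q$, the matrix $\avg_Q\bar a^{(1)}-\bar a(Q)$ is the Gram matrix of the fields $A^{1/2}\nabla(\chi_j^{(1)}-\chi_j^{(0)})$ in $L^2(Q,dx/|Q|)$. In particular it is non-negative. It follows that
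\[
\sigma_0(Q)^2\lesssim\avg_Q\tr\big(\bar a^{(1)}+(\bar a^{(1)})^2\big)-\tr\big(\bar a(Q)+\bar a(Q)^2\big).
\]
The right side telescopes. Hence $\sum\sigma_0(Q')^2|Q'|\lesssim|Q|$, and then $\sum\beta(Q')^2|Q'|\lesssim|Q|$, where the sums run over the dyadic subcubes of $Q$.

Rescale so that $Q$ is a unit cube. Poincar\'e's inequality on the cubes of generation $n$ gives $\|\chi^Q\|_2\lesssim\sum_n2^{-n}\sigma_n(Q)\lesssim\beta(Q)$. Let $\mathbb E_n$ denote averaging over these cubes. Then $\|\mathbb E_n\mathbf q_j-\bar a(Q)e_j\|_2\lesssim\sum_{i<n}\sigma_i(Q)$. For a field $\xi\in W^{1,2}(Q)$ we have $\|\mathbb E_{n+1}\xi-\mathbb E_n\xi\|_2\lesssim2^{-n}\|\nabla\xi\|_2$. Expanding $\xi$ in these differences, we get
\[
\Big|\int_Q\xi\cdot(\mathbf q_j-\bar a(Q)e_j)\Big|\lesssim\beta(Q)\|\nabla\xi\|_2.
\]
Let $B\subset Q$ be a ball of radius $\simeq1$, $\varphi\in C_c^\infty(B)$, and normalize $\avg_Bw=0$. Since $\dv\mathbf q_j=0$,
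\[
\int\varphi\,e_j\cdot(A-\bar a(Q))\nabla w=-\int w\nabla\varphi\cdot(\mathbf q_j-\bar a(Q)e_j)+\int\chi_j^Q(A\nabla\varphi\cdot\nabla w-\varphi L_0w).
\]
This proves the inequality with $\bar a(Q)$ and $\beta(Q)$. Finally, every ball $B(x,t)$ lies in a cube $Q$ of side $\simeq t$ from one of $3^d$ shifted dyadic grids. Choose $Q$ measurably, and put $\bar a(x,t)=\bar a(Q)$, $\beta(x,t)=\beta(Q)$.
\end{proof}

\subsection{A logarithmic estimate}
Until the end of this section, $\bx=(x,t)\in\RR^{d+1}_+$ and the variable $t$ has index $0$. On functions of $\bx$, $\nabla$ and $\dv$ act in all variables. Let $\bA$ be the matrix $A$ extended by the diagonal entry $1$ in the direction of $t$, and let $\LL=\dv\bA\nabla$. For $g\ne0$ and $h$ as in (S), put
\[
\mu=|h|+|\nabla g|,\qquad\Psi=-P_tg,\qquad v=\partial_t\Psi=P_th,\qquad U=P_t\mu,\qquad\vartheta=v/U.
\]
Then $\LL\Psi=\LL v=\LL U=0$ and $|\vartheta|\le1$. On $\mathcal W=B(x,t)\times(t/2,3t/2)$ we have $U\simeq U(\bx)$, and $\vartheta$ and $\log U$ are H\"older continuous at scale $t$. Moreover,
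\begin{equation}\label{whit}
\avg_{\mathcal W}\big(|\nabla\Psi|^2+t^2|\nabla v|^2+t^2|\nabla U|^2\big)\lesssim U(\bx)^2.
\end{equation}
For $v$ and $U$ this is Caccioppoli's inequality. For $\Psi$, write $\Psi(\cdot,s)=-g+\int_0^sv$ and $B=B(x,2t)$. By Poincar\'e's inequality and the bounds on $P_t$,
\[
\avg_B\big|\Psi(\cdot,s)+\avg_Bg\big|\lesssim t\avg_B\mu+\int_0^{2t}\avg_BU(\cdot,s')\,ds'\lesssim tU(\bx),\qquad s<2t.
\]
Local boundedness and Caccioppoli's inequality now give \eqref{whit}.

Fix a Lipschitz $\theta$ with $\one_{B(0,1)}\le\theta\le\one_{B(0,2)}$. Given $\delta>0$ and a $1$-Lipschitz function $\lambda:\Rd\to[\delta,1/10]$, define
\begin{equation}\label{zeta}
\zeta(x,t)=\theta(x)\min\{(t/\lambda(x)-1)_+,\,1,\,(2-t)_+\}.
\end{equation}
Let $\zeta^\#(\bx)$ be the essential supremum of $|\nabla\zeta|$ over $B(\bx,t/4)$. It has bounded support. It is $O(1)$ outside a layer $t\simeq\lambda(x)$, and $O(1/t)$ in that layer. Thus, uniformly in $\lambda$ and $\delta$,
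\begin{equation}\label{zeta2}
t\zeta^\#\lesssim1,\qquad\iint\zeta^\#\,d\bx\lesssim1.
\end{equation}

\begin{Lem}\label{cone}
If $\vartheta\ge\e/2$ on $\supp\zeta$, then $\big|\iint\log U\,\partial_t\zeta\,d\bx\big|\le C_\e$.
\end{Lem}

\begin{proof}
Constants in this proof may depend on $\e$. Dependence on a small parameter $\kappa<1/16$, to be chosen later, is always indicated.

{\bf Step 1: a conservation law.} Fix an even smooth probability density $\varrho$ supported in the unit ball of $\RR^{d+1}$. For $\bz=(z,z_0)$ let $S_\bz\bx=\bx+\kappa t\bz$. This is a linear map of $\bx$. Put
\[
F(\bx)=\int\varrho(\bz)\,(\nabla\Psi)(S_\bz\bx)\,d\bz.
\]
If $\kappa$ is small, H\"older continuity gives $F_0\simeq U$ on $\supp\zeta$.

For $0\le k\le d$, the distribution $\Xi_k=t\,\partial_k(\bA\nabla\Psi)-(\partial_k\Psi)e_0$ is divergence free. So is $Z_\bz(\Xi_k\circ S_\bz)$, where $Z_\bz=(1+\kappa z_0)S_\bz^{-1}$. Note that $Z_\bz=I+O(\kappa)$ and $Z_\bz e_0=e_0-\kappa(z,0)$. Averaging in $\bz$ we obtain
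\begin{equation}\label{cons}
\partial_tF_k=\dv J_k,
\end{equation}
where
\[
J_k(\bx)=\int\varrho(\bz)\Big[t(1+\kappa z_0)Z_\bz\,\big(\partial_k(\bA\nabla\Psi)\big)(S_\bz\bx)+\kappa\,(z,0)\,(\partial_k\Psi)(S_\bz\bx)\Big]d\bz.
\]
The integral is a distributional pairing. The fields $F$ and $J_k$ are smooth, and $|F|+t|\nabla F|+|J_k|\le C_\kappa U$ by \eqref{whit}. Let $\HH$ be a smooth function on $\{F_0>0\}$ whose gradient is homogeneous of degree $-1$. Test \eqref{cons} with $\zeta\,\partial_k\HH(F)$ and use \eqref{zeta2}. This gives
\begin{equation}\label{bell}
\iint\HH(F)\,\partial_t\zeta=\iint\zeta\sum_{k,l}\partial_k\partial_l\HH(F)\,\nabla F_l\cdot J_k+O_{\kappa,\HH}(1).
\end{equation}

{\bf Step 2: harmonic approximation.} Write $\langle w,\varphi\rangle_\bx=\int w(\bx+t\bz)\varphi(\bz)\,d\bz$ and
\[
\sH(\bx)=\sup\big\{t|\langle\nabla^2\Psi,\varphi\rangle_\bx|:\varphi\in C_c^\infty(B(0,1/8)),\ \|\varphi\|_{C^5}\le1\big\}\lesssim U(\bx).
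\]
Fix $\bx$, and abbreviate $\beta=\beta(\bx)$, $U=U(\bx)$. Let $\bar\bA$ be $\bar a(\bx)$ extended by the entry $1$. Apply Lemma \ref{homog} on horizontal slices, where $L_0\Psi=\partial_tv$. By \eqref{whit},
\[
|\langle(\bA-\bar\bA)\nabla\Psi,\varphi\rangle_\bx|\lesssim\beta U\|\varphi\|_{C^2},\qquad\varphi\in C_c^\infty(B(0,1/2)).
\]
Multiply $\dv\bar\bA\nabla\Psi=\dv(\bar\bA-\bA)\nabla\Psi$ by a smooth cutoff in $B(\bx,t/2)$ which equals $1$ on $B(\bx,t/3)$. Convolve with the fundamental solution of $\dv\bar\bA\nabla$, and subtract the result from $\Psi$. We get a solution $\bar\Psi$ of $\dv\bar\bA\nabla\bar\Psi=0$ in $B(\bx,t/3)$ such that
\begin{equation}\label{approx}
|\langle\nabla\Psi-\nabla\bar\Psi,\varphi\rangle_\bx|+|\langle\bA\nabla\Psi-\bar\bA\nabla\bar\Psi,\varphi\rangle_\bx|\lesssim\beta U\|\varphi\|_{C^4}
\end{equation}
for $\varphi\in C_c^\infty(B(0,1/3))$. Let $\bx'=(x',t')\in B(\bx,t/8)$. The mean value property and \eqref{approx} give, on $B(\bx',t'/16)$,
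\[
|\nabla\bar\Psi|\lesssim U,\qquad t|\nabla^2\bar\Psi|+t^2|\nabla^3\bar\Psi|\lesssim\sH(\bx')+\beta U.
\]
Insert \eqref{approx} into the definitions of $F$ and $J_k$, and use $\int\varrho(\bz)z\,d\bz=0$. We find that $|F(\bx)|\le CU+C_\kappa\beta U$ and
\begin{equation}\label{FJ}
\begin{split}
t|\nabla F(\bx')-\nabla^2\bar\Psi(\bx')|&\le C\kappa\sH(\bx')+C_\kappa\beta U,\\
|J_k(\bx)-t\bar\bA\nabla\partial_k\bar\Psi(\bx)|&\le C\kappa\sH(\bx)+C_\kappa\beta U.
\end{split}
\end{equation}
By \eqref{approx} and the first of these estimates,
\begin{equation}\label{Hback}
\sH(\bx)\le C\avg_{B(\bx,t/8)}\big(t|\nabla F|+\kappa\sH\big)+C_\kappa\beta U.
\end{equation}

{\bf Step 3: convexity.} Let $\pi=(F_1,\dots,F_d)/F_0$. At the points of $\supp\zeta$ where $\beta$ is at most a small constant $c_\kappa$, we have $|\pi|\le C_1$, with $C_1$ independent of $\kappa$. Take $\HH(F)=\exp(N|\pi|^2)$. For $\xi\in\RR^{d+1}$ put $\xi'=(\xi_k-\pi_k\xi_0)_{k=1}^d$. Then
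\begin{align*}
F_0^2\,\nabla^2\HH\,\xi\cdot\xi&=\HH\big(2N|\xi'|^2+4N^2(\pi\cdot\xi')^2-4N\xi_0\,\pi\cdot\xi'\big)\\
&\ge\HH\big(2N|\xi'|^2-\xi_0^2\big).
\end{align*}
The matrix $\mathsf M=\nabla^2\bar\Psi(\bx)$, with columns $\mathsf M_k$, is symmetric and $\tr(\bar\bA\mathsf M)=0$. Such a matrix cannot have rank one. By compactness, $\sum_{k\ge1}|\mathsf M_k-\pi_k\mathsf M_0|^2\gtrsim|\mathsf M|^2$ when $|\pi|\le C_1$. Apply the last display to the rows $\xi$ of $\bar\bA^{1/2}\mathsf M$ and sum. For a large $N$, independent of $\kappa$, we get $\sum_{k,l}\partial_k\partial_l\HH\;\mathsf M_l\cdot\bar\bA\mathsf M_k\gtrsim|\mathsf M|^2/U^2$. By \eqref{FJ},
\[
\sum_{k,l}\partial_k\partial_l\HH(F)\,\nabla F_l\cdot J_k\ge c\,\frac{t|\nabla F|^2}{U^2}-C\kappa^2\frac{\sH^2}{tU^2}-C_\kappa\frac{\beta^2}t.
\]
After enlarging $C_\kappa$, this holds also at the points of $\supp\zeta$ where $\beta>c_\kappa$, because the other terms are $O_\kappa(1/t)$.

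The integrals $I_1=\iint\zeta\,t|\nabla F|^2U^{-2}$ and $I_2=\iint\zeta\,t^{-1}\sH^2U^{-2}$ are finite. For our $\HH$, the left side of \eqref{bell} is $O_\kappa(1)$. So the Carleson condition gives $I_1\le C\kappa^2I_2+C_\kappa$. Next, square \eqref{Hback} and integrate. Since $\zeta(\bx)\le\zeta(\bx')+t'\zeta^\#(\bx')$, Fubini's theorem and \eqref{zeta2} give $I_2\le CI_1+C\kappa^2I_2+C_\kappa$. For small $\kappa$ it follows that $I_1+I_2\le C_\kappa$.

Finally, apply \eqref{bell} with $\HH=\log F_0$. By \eqref{FJ}, its right side is at most $C(I_1+I_2)+C_\kappa$ in absolute value. Since $\log F_0=\log U+O(1)$ on $\supp\zeta$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{core}}

\begin{Lem}\label{flat}
For each $\e\in(0,1)$ there are $\Gamma,c_\e>0$ with the following property. If $|\vartheta(y,r)|>\e$ and $u_0=\log U(y,r)$, then
\[
\iint\limits_{\substack{B(y,3r)\times(0,3r)\\|\log U-u_0|\le\Gamma}}t|\nabla\vartheta|^2\,d\bx+\big|\{x\in B(y,r):|\log\mu(x)-u_0|\le\Gamma\}\big|\ge c_\e r^d.
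\]
\end{Lem}

\begin{proof}
The size of $g$ has played no role so far. So we may assume that $(y,r)=(0,1)$, $u_0=0$, and $\vartheta_0:=\vartheta(0,1)>\e$. Denote the double integral by $\mathcal D$. We take $\Gamma$ large, and suppose that $\mathcal D$ is small in terms of $\Gamma$ and $\e$. On $B(0,3)\times(1/20,3)$ we have $|\log U|<\Gamma$. By Poincar\'e's inequality and H\"older continuity, $\vartheta-\vartheta_0=o(1)$ on $\overline B(0,2)\times[1/10,2]$, uniformly as $\mathcal D\to0$. Hence the set
\[
\Sigma=\{(x,t):|x|\le2,\ 0<t\le2,\ |\log U|\ge\Gamma\text{ or }|\vartheta-\vartheta_0|\ge\e/2\}
\]
lies in $\{t<1/10\}$. Define $\zeta$ by \eqref{zeta}, with
\[
\lambda(x)=\max\Big\{\delta,\ \sup_{(z,s)\in\Sigma}(s-|x-z|)\Big\}.
\]
Then $\zeta=0$ on $\Sigma$, so Lemma \ref{cone} applies. We have $\partial_t\zeta\,d\bx=d\sigma-\theta\one_{\{1<t<2\}}d\bx$, where $d\sigma=\theta\lambda^{-1}\one_{\{\lambda<t<2\lambda\}}d\bx$. On $B(0,2)\times(0,1)$ we have $U\lesssim1+M(\mu\one_{B(0,3)})$, and $\int_{B(0,3)}\mu\lesssim1$. Therefore $\int\log^+U\,d\sigma\lesssim1$, and Lemma \ref{cone} yields
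\begin{equation}\label{log}
\int|\log U|\,d\sigma\le C_\e.
\end{equation}
It is essential that this bound does not depend on $\Gamma$.

We next use the identity
\[
\iint w\,\partial_t\zeta=\iint t\zeta\LL w+\iint t\,\bA\nabla w\cdot\nabla\zeta.
\]
For $w=\log U$ we have $\LL w=-\bA\nabla w\cdot\nabla w$, and the last integral is $O(1)$ by \eqref{whit} and \eqref{zeta2}. Hence $\iint t\zeta|\nabla\log U|^2\le C_\e$. Now take $w=(\vartheta-\vartheta_0)^2$. As $\LL\vartheta=-2\bA\nabla\vartheta\cdot\nabla\log U$, the Cauchy--Schwarz inequality and \eqref{zeta2} bound the right side by $C_\e\mathcal D^{1/2}$. Thus
\begin{equation}\label{theta}
\int(\vartheta-\vartheta_0)^2\,d\sigma=o(1)\qquad\text{as }\mathcal D\to0,\text{ uniformly in }\delta.
\end{equation}

Let $|x|<1/2$ and $\lambda(x)>\delta$. The supremum defining $\lambda(x)$ is attained at some $(z,s)\in\Sigma$. Then $x\in B(z,s)\subset B(0,1)$ and $\lambda(z)=s$. By H\"older continuity, on a ball of radius $c'_\e s$ centered at $(z,s)$ we have $|\log U|\ge\Gamma/2$ or $|\vartheta-\vartheta_0|\ge\e/4$. This ball has $\sigma$-measure at least $c''_\e s^d$. Vitali's lemma, \eqref{log} and \eqref{theta} give
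\[
|\{x\in B(0,1/2):\lambda(x)>\delta\}|\le C_\e/\Gamma+o(1)\le\tfrac12|B(0,1/2)|.
\]
Let $\delta\to0$. For at least half of the points $x\in B(0,1/2)$, the segment $\{x\}\times(0,2]$ misses $\Sigma$. For almost all of them, $|\log\mu(x)|=\lim_{t\to0}|\log U(x,t)|\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
We have $\LL(v^2/U)=2U\bA\nabla\vartheta\cdot\nabla\vartheta$. By \eqref{whit}, this identity may be integrated over horizontal strips. So $I(t)=\int v^2U^{-1}dx$ is convex, and $0\le I\le\|\mu\|_1\le1$. Hence
\begin{equation}\label{defect}
\iint tU|\nabla\vartheta|^2\,d\bx\lesssim\int_0^\infty tI''(t)\,dt\le1.
\end{equation}
Let $E_k$ be the union of the balls $B(y,r)$ such that $|\vartheta(y,r)|>\e$ and $k<\log U(y,r)\le k+1$. Their radii are bounded for each $k$. Vitali's lemma for the balls $B(y,3r)$ and Lemma \ref{flat} give
\[
|E_k|\le C_\e\iint_{|\log U-k|\le\Gamma+1}t|\nabla\vartheta|^2\,d\bx+C_\e|\{|\log\mu-k|\le\Gamma+1\}|.
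\]
By \eqref{defect}, $\sum_ke^k|E_k|\le C_\e$. The function $v^*(x)=\sup_{|y-x|<t}|v(y,t)|$ satisfies
\[
v^*\le C\e M\mu+\sum_ke^{k+1}\one_{E_k}.
\]
Since $\|\mu\|_1\le1$ and $\|\mu\|_2^2\lesssim\|h\|_2^2\le\Lambda$, we have $\int_{2\rho B}M\mu\le C\log\Lambda+C_\rho$. Outside $2\rho B$, the formula $v=-\partial_tP_tg$ gives $v^*\lesssim\operatorname{dist}(\cdot,\rho B)^{-d-1}$. So $\|h\|_{H^1(\Rd)}\le C\e\log\Lambda+C_{\e,\rho}$, by \eqref{known}. Functions $u\in\TT(B)$ are uniformly H\"older continuous, and (S) follows. The second assertion follows from Proposition \ref{reduction} and \eqref{known}.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec5}

By Proposition \ref{reduction} we have to verify (S) for a general $L$. Fix $Y$, $B$ and $u\in\TT(B)$ as in (S). We extend functions supported in $3B$ evenly from $Y_B$ to $\Rd$, and vector fields in the way gradients of even functions extend. We omit the sign $\sim$. The matrix $A$ of Lemma \ref{principal} is restricted to $Y_B$ and reflected accordingly, and it defines $L_0$ and $R^0$. The test functions in \eqref{wronsk} need not vanish on $\partial Y$, so that identity holds for the extensions, in the sense of distributions on $\Rd$.

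\subsection{Comparison with the principal part}
Multiplication by $u$ nearly intertwines $R$ and $R^0$. The error at the point $y$ and scale $t<1$ is measured by
\[
\gamma(y,t)=t+t^2\,k_t*|Du|^2(y)+t\,k_t*\nu(y),\qquad\nu=|V|u^2.
\]

\begin{Lem}\label{gamma}
We have $\gamma\lesssim1$. For every ball $Q$ of radius $\ell\le1$ and every $t<\ell$,
\[
\avg_Q\gamma(\cdot,t)\lesssim\frac t\ell,\qquad\int_0^\ell\!\int_Q\gamma(y,s)^2\,\frac{dy\,ds}{s^2}\lesssim\ell^{d-1}.
\]
\end{Lem}

\begin{proof}
By \eqref{cacc} and \eqref{trace}, $\int_Q|Du|^2\lesssim\ell^{d-2}$ and $\int_Q\nu\lesssim\ell^{d-1}$. This gives the first two assertions. The first two summands of $\gamma$ are bounded, and their means over $Q$ at height $s$ are $s$ and $O(s^2/\ell^2)$. So they satisfy the last assertion. Also $k_s*(\nu\one_{(2Q)^c})\lesssim1/\ell$ on $Q$. Finally, $k_s$ is comparable to the Poisson kernel. By Plancherel's theorem, duality, the Cauchy--Schwarz inequality and \eqref{trace},
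\[
\int_0^1\|k_s*(\nu\one_{2Q})\|_2^2\,ds\simeq\|\nu\one_{2Q}\|^2_{W^{-1/2,2}}\lesssim\int_{2Q}\nu\lesssim\ell^{d-1}.\qedhere
\]
\end{proof}

For $y\in X\cap2B$ and $t<1$, let $\chi_{y,t}$ be the indicator of $B(y,t)\cap Y$ divided by its measure. Put
\[
c_{y,t}=\int_Yu\psi_{y,t}=\psi_tu(y)=O(t^2),\qquad b_{y,t}=u\psi_{y,t}-c_{y,t}\chi_{y,t}.
\]

\begin{Lem}\label{compare}
There is $\sigma\in(0,1)$ such that $\|R^0b_{y,t}-uR\psi_{y,t}\|_1\lesssim\gamma(y,t)^\sigma$.
\end{Lem}

\begin{proof}
Dilate by $1/t$, keeping the $L^1$ norms of $a=\psi_{y,t}$, $b=b_{y,t}$, $\chi=\chi_{y,t}$ and the supremum norm of $u$. Write $\gamma=\gamma(y,t)$. Let $\langle z\rangle=1+|z-y|$ on $Y_B$, extended evenly. In the new variables $a=La'$, and $a'$, $a$, $La$ are $O(1)$ and supported in $B(y,1)$. Moreover $|u|\le1$ and
\begin{equation}\label{ugamma}
\|Lu\|_\infty+|c_{y,t}|+\int_Y(|Du|^2+|V|u^2)\langle z\rangle^{-d-1}dz\lesssim\gamma.
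\end{equation}
Put $\phi_s=(1+s^2L)^{-1}a$ and $\phi^0_s=(1+s^2L_0)^{-1}b$. Then
\begin{equation}\label{resolv}
R^0b-uRa=\frac2\pi\int_0^\infty(\nabla\phi_s^0-uD\phi_s)\,ds.
\end{equation}

{\bf Step 1: small and large $s$.} By \eqref{a0}, the resolvents $(1+s^2L)^{-1}$ are uniformly bounded in the norm $\sum_Q\|\cdot\|_{L^2(Q)}$, where $Q$ runs over a grid of unit cubes. We have $L\phi_s=(1+s^2L)^{-1}La$, and also
\[
\phi_s=s^{-2}\big(a'-(1+s^2L)^{-1}a'\big),\qquad L\phi_s=s^{-2}(a-\phi_s).
\]
So \eqref{cacc} gives $\|D\phi_s\|_1\lesssim\min(1,s^{-2})$.

The function $b$ is a sum of at most $2^d$ bounded functions of mean zero, each supported in a unit ball. Since $\nabla(ua)=uDa+aDu-2Vua$, \eqref{V1} gives $\|b\|_{BV}\lesssim1$. Let $b_\tau=e^{-\tau L_0}b$. Caccioppoli's inequality on a grid of cubes of side $\sqrt\tau$ gives
\[
\|\nabla b_\tau\|_1\lesssim\sum_Q|Q|\Big(\tau^{-1/2}\operatorname*{osc}_{2Q}b_\tau+\tau^{1/2}\sup_{2Q}|L_0b_\tau|\Big).
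\]
The sum is $\lesssim\|b\|_{BV}$, by the Gaussian bounds, the identity $e^{-\tau L_0}1=1$ and Poincar\'e's inequality. For $\tau\ge1$ it is $\lesssim\tau^{-(1+\alpha_0)/2}$, by cancellation and the H\"older continuity of the kernel. Integrating in $\tau$ we get $\|\nabla\phi_s^0\|_1\lesssim\min(1,s^{-1-\alpha_0})$. Thus, for $T\ge1$, the part $s\notin[1/T,T]$ of \eqref{resolv} has $L^1$ norm $\lesssim T^{-\alpha_0}$.

{\bf Step 2: $1/T\le s\le T$.} Write $\phi=\phi_s$, $\phi^0=\phi_s^0$ and $E=uD\phi$. The functions $\phi$, $L\phi$, $\phi^0$ and $L_0\phi^0$ are $O(T^2e^{-c\langle z\rangle/T})$. By \eqref{cacc}, applied to $L$ and to $L_0$,
\begin{equation}\label{weighted}
\|\langle z\rangle^dE\|_2+\|\langle z\rangle^d\nabla\phi^0\|_2\lesssim T^C.
\end{equation}
Also $\|V\phi\|_1\lesssim1$ by \eqref{V1}. Hence \eqref{ugamma} and the Cauchy--Schwarz inequality give
\begin{equation}\label{errors}
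\|\phi Lu\|_{L^1\cap L^2}+\|\phi Du\|_{L^1\cap L^2}+\|Vu\phi\|_1\lesssim T^C\gamma^{1/2}.
\end{equation}
By \eqref{wronsk} and the product rule, on $\Rd$,
\begin{align}
s^{-2}u\phi-\dv(AE)&=s^{-2}ua-\phi Lu-\dv(A\phi Du),\label{eq1}\\
\nabla(u\phi)-E&=\phi Du-2Vu\phi.\label{eq2}
\end{align}
The function $u\phi$ need not belong to $W^{1,2}$, so we correct it. Let $\Pi$ be the orthogonal projection of $L^2(\Rd;\RR^{1+d})$ onto $\{(w,\nabla w):w\in W^{1,2}\}$. It is a Mikhlin multiplier, hence of weak type $(1,1)$. Write
\[
(u\phi,E)=(w,\nabla w)+(r_0,r_1),\qquad(w,\nabla w)=\Pi(u\phi,E).
\]
Mollifications of $(u\phi,\nabla(u\phi))$ lie in the range of $\Pi$. Therefore \eqref{eq2} and \eqref{errors} give $\|(r_0,r_1)\|_{L^{1,\infty}}\lesssim T^C\gamma^{1/2}$. Since $\|(r_0,r_1)\|_2\lesssim T^C$, for each $1<r<2$ there is $c>0$ with $\|(r_0,r_1)\|_r\lesssim T^C\gamma^c$. By \eqref{eq1},
\[
(s^{-2}+L_0)(w-\phi^0)=s^{-2}(c_{y,t}\chi-r_0)-\phi Lu+\dv A(r_1-\phi Du).
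\]
By Meyers' theorem \cite{Me}, $(1+L_0)^{-1}$ is bounded from $W^{-1,r}$ to $W^{1,r}$ for some $r<2$ depending only on $d$ and the ellipticity. After rescaling, this gives $\|E-\nabla\phi^0\|_r\lesssim T^C\gamma^c$. Use H\"older's inequality where $\langle z\rangle\le\rho$, and \eqref{weighted} elsewhere. Taking for $\rho$ a small power of $1/\gamma$, we get $\|E-\nabla\phi^0\|_1\lesssim T^C\gamma^{c'}$ with $c'>0$.

So the $L^1$ norm of \eqref{resolv} is $\lesssim T^{-\alpha_0}+T^C\gamma^{c'}$. Let $T$ be a small power of $\max(1,1/\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Let $g$, $h$ and $\Lambda$ be as in (S). The formula $h=\Theta_1h+\int_0^1\psi_t^2h\,dt/t$ gives $uh=w_1+w_2$, where
\[
w_1=\int_0^1\!\!\int_{X\cap2B}\psi_th(y)\,b_{y,t}\,\frac{dy\,dt}t,\qquad
w_2=u\Theta_1h+\int_0^1\!\!\int_{X\cap2B}\psi_th(y)\,c_{y,t}\chi_{y,t}\,\frac{dy\,dt}t.
\]
Both integrals converge in $L^2$. We have $\|\psi_th\|_1\lesssim1$ and $c_{y,t}=O(t^2)$, so $\|w_2\|_{1+1/d}\lesssim1$. Hence $\|w_2\|_{\hh}+\|w_1\|_1\lesssim1$. Also $\|uR(h-\Theta_1h)\|_1\lesssim\|Dg\|_1+\|\Theta_1h\|_2\lesssim1$. By Proposition \ref{core} and Lemma \ref{compare},
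\begin{equation}\label{main}
\|uh\|_{\hh}\lesssim1+\|R^0w_1\|_1\lesssim1+\int_0^1\!\!\int_{X\cap2B}|\psi_th(y)|\,\gamma(y,t)^\sigma\,\frac{dy\,dt}t.
\end{equation}

By Lemma \ref{gamma}, $\gamma^{\sigma/2}dy\,dt/t$ is a Carleson measure on $2B\times(0,1)$. Moreover $|\psi_th(y)|\lesssim Mh(x)$ for $|x-y|<t$. So the region $\gamma\le\e$ contributes to \eqref{main} at most
\[
C\e^{\sigma/2}\int_{3B}Mh\lesssim\e^{\sigma/2}\log\Lambda.
\]

Let $\Sigma=\{(y,t)\in2B\times(0,1):\gamma(y,t)>\e\}$. By \eqref{ultra} and \eqref{tail}, $|\psi_th|=|L^{1/2}\psi_tg|\lesssim t^{-1}k_t*|g|$. Thus $\Sigma$ contributes at most $C\int_Y|g|\omega$, where
\[
\omega(z)=\iint_\Sigma k_t(z-y)\,\frac{dy\,dt}{t^2}.
\]
We claim that $\int_{B(x,r)}\omega\le C_\e r^{d-1}$ for $r\le1$. The part $t>r$ gives at most $Cr^d\int_r^1t^{-2}dt\le Cr^{d-1}$. For $t\le r$ we have $\int_{B(x,r)}k_t(z-y)\,dz\lesssim r^dk_r(x-y)$. By Lemma \ref{gamma}, the measure $dy\,dt/t^2$ of $\Sigma\cap(B(x,2^ir)\times(0,r))$ is $\lesssim\e^{-2}(2^ir)^{d-1}$. So the part $t\le r$ gives at most $C\e^{-2}\sum_{i\ge0}2^{-i(d+1)}(2^ir)^{d-1}$, and the claim follows.

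The trace inequality of Maz'ya and Meyers--Ziemer \cite{MZ} states that $\int|w|\omega\lesssim\|\nabla w\|_1$ for $w\in W^{1,1}(\Rd)$, provided that $\int_{B(x,r)}\omega\le r^{d-1}$ for all balls. Cover $Y$ by unit cubes contained in $\overline Y$ with bounded overlap. Apply the inequality to $\omega$ restricted to each cube, and to an extension of $g$ from that cube. With \eqref{V1} we get
\[
\int_Y|g|\omega\le C_\e\|g\|_{W^{1,1}(Y)}\le C_\e(\|g\|_1+\|Dg\|_1+\|Vg\|_1)\le C_\e.
\]
Therefore $\|uh\|_{\hh}\le C\e^{\sigma/2}\log\Lambda+C_\e$. This is (S), with constants that depend only on those in the assumptions. Theorem \ref{thmA} follows from Proposition \ref{reduction}. \qed

\subsection{Proof of Theorem \ref{thmB}}
(i) The heat kernel of the sum is the product of the kernels. Hence \eqref{a0} holds, and \eqref{a6} follows by integrating out the other variables. Condition \eqref{R} holds for $\phi=T_tf$ when $f$ is a finite sum of tensor products of functions in $L^1\cap L^2$, because $\|L_i^{1/2}\phi\|_2\le\|L^{1/2}\phi\|_2$. By density and \eqref{V1}, it holds for $T_tf$ with any $f\in L^1\cap L^2$. For a general $\phi\in\FF$, the functions $\phi_\e=\int_\e^{1/\e}T_tL^{1/2}\phi\,dt/\sqrt{\pi t}$ are of this form. They converge to $\phi$ in $\Dom L^{1/2}$, and $V\phi_\e\to V\phi$ in $L^1$. This proves \eqref{R}.

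(ii) The form sum is densely defined by Lemma \ref{principal}. By Trotter's formula, its heat kernel lies between $0$ and $T_t(x,y)$, which gives \eqref{a0} and \eqref{a6}. The space $\FF$ is dense in $\Dom L^{1/2}$. By \eqref{V2}, the map $\phi\mapsto V\phi$ is continuous from $\Dom L^{1/2}$ to $L^1_{loc}(Y)$. So $\|\nabla\phi+V\phi\|_2\lesssim\|L^{1/2}\phi\|_2\le\|(L+W)^{1/2}\phi\|_2$ on the form domain of $L+W$. \qed

\section{Examples}\label{sec6}

\subsection{Bessel and Laguerre operators}
For $d=1$ and $W=0$, the operators of Theorem \ref{thmC} satisfy \eqref{a0} and \eqref{a6} by \cite[Sec.~5]{KP}. They equal $D^*D+\iota(2\beta_1+1)$, which gives \eqref{R}. Theorem \ref{thmC} follows by applying the two parts of the proof of Theorem \ref{thmB} in turn.

\subsection{Coercive forms}
For $V=0$, Theorem \ref{thmA} applies to every $L$ with \eqref{a0} whose quadratic form dominates $c\|\nabla\phi\|_{L^2(Y)}^2$, whatever its lower order terms and boundary conditions are. For instance, let $L=-\dv A\nabla+W$ on an arbitrary open set $X\subseteq Y=\Rd$, with Dirichlet conditions and $A$ as in Section \ref{sec4}. Suppose that $W=W_+-W_-\in L^1_{loc}(X)$ and
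\[
\int W_-\phi^2\le c_1\int\big(A\nabla\phi\cdot\nabla\phi+W_+\phi^2\big),\qquad\phi\in C_c^\infty(X),
\]
for some $c_1<1$. Then $\nabla L^{-1/2}$ characterizes $H^1_L(X)$ whenever \eqref{a0} holds.

A concrete case is $X=\Rd$, $d\ge3$, $A=I$ and $W=\Delta w/w$, where $w=2+\sin\log|x|$. This potential has the critical size $|x|^{-2}$ and changes sign at all scales. The form equals $\int w^2|\nabla(\phi/w)|^2$, so \eqref{a0} follows from Aronson's bounds and \eqref{R} from Hardy's inequality.

Our assumptions are invariant under measure preserving bi-Lipschitz changes of variables. So in Theorem \ref{thmA} the set $Y$ may also be the region above a Lipschitz graph.

\subsection{Condition \eqref{a6} cannot be omitted}\label{ssec:sharp}
Let $d\ge3$, $X=Y=\Rd$, $L=-\Delta$, and $V(x)=(d-1)x/(1+|x|^2)$. Condition \eqref{a0} holds, and \eqref{R} follows from Hardy's inequality. The function $g=(1+|x|^2)^{(1-d)/2}$ satisfies $Dg=0$. Its harmonic extension is $((1+t)^2+|x|^2)^{(1-d)/2}$, and so
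\[
f:=L^{1/2}g=(d-1)(1+|x|^2)^{-(d+1)/2}\in L^1\cap L^2.
\]
Thus $Rf=0$, while $f\notin H^1(\Rd)$ because $\int f\ne0$. In this example the integral in \eqref{a6} diverges only logarithmically.

\end{document}
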